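# Optimal interior data for predicting positon solutions of a family of nonlinear Schrödinger equations through neural networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much interior data a Physics-Informed Neural Network (PINN) needs to predict a positon over a long time $T$. We treat positons of every order $N\ge2$, for every flow of the scalar and coupled focusing nonlinear Schrödinger hierarchy, under a generic condition on the eigenvalue. With $r$ optimally placed samples, small initial and residual errors are amplified in the worst case by a factor of exact order $T^{\max(N-r,1)}$. The samples are explicit, and no $r$ linear measurements do better. With $O(\log\log T)$ samples, a bound linear in $T$ holds for every network, without a smallness assumption. For a moving positon, even the whole trace on $x=0$ leaves the factor at $T^N$. All norms are $L^2$ norms, and the constants do not depend on the network or its derivatives.

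## 1. Introduction

Positons were introduced by Matveev [2]. For the focusing nonlinear Schrödinger equation (NLSE), they are the solitons attached to a multiple eigenvalue, and they are constructed by the generalized Darboux transformation [3]. A positon of order $N$ splits into $N$ equal pulses whose distances grow logarithmically in time [4,5].

PINNs [6] approximate a solution by minimizing the residual of the equation together with a data mismatch. Thulasidharan, Vishnu Priya, Monisha and Senthilvelan [1] used them to predict second-order positons of NLSEs up to sixth order and of three coupled systems. They replaced the boundary data by 200 samples on the line $x=0$ and observed smaller errors in most of their tests. Their evidence is numerical. It leaves open whether a small loss guarantees a small error, and which interior data help.

Rigorous error bounds exist for some dispersive equations. The KdV–Kawahara bound of Bai et al. [7] is exponential in time and involves derivatives of the network. Alejo et al. [8] treat the NLSE on the line, with constants depending on energy and Strichartz norms of the network. Freire et al. [9] treat generalized KdV equations. Interior observations are analysed for linear equations in [10], and moving sensors for solitons are tested numerically in [11]. The closest stability result is due to Koch and Tataru [12], following [13]. They prove that the set of $N$-solitons, multiple eigenvalues included, is uniformly stable under the scalar hierarchy. Their theorem compares an exact solution with *some* multi-soliton. A prediction has a residual, and it must stay near the *prescribed* positon.

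We prove error bounds for this problem and find the exact relation between the number of samples and the growth of the error. To our knowledge this relation is new even for the cubic NLSE with $N=2$. We borrow soliton removal and the use of the trace formula from [12], forced spectral data from [14], and Riemann–Hilbert problems on circles from [15]. The Toda chain in Lemma 3 is a known model for soliton trains [16].

Section 2 sets up the equations and the loss. Section 3 states and proves the bounds and applies them to the equations of [1]. Section 4 summarizes the results. Two spectral lemmas are proved in the Appendix.

## 2. Methodology of bounding the PINN error

### 2.1. The hierarchy

Let $u=(u_1,\dots,u_m)$ be a complex row vector. We write $*$ for the Hermitian conjugate and $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. Put

$$\sigma=\mathrm{diag}(1,-I_m),\qquad Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},\qquad U=-iz\sigma+Q .$$

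Let $\mathcal Q=\sigma+O(1/z)$ be the unique formal series with $\mathcal Q_x=[U,\mathcal Q]$ and $\mathcal Q^2=I$. For a real polynomial $\Omega$, let $V$ be the polynomial part of $-i\Omega(z)\mathcal Q$. For every smooth $u$,

$$U_t-V_x+[U,V]=\begin{pmatrix}0&R\\-R^*&0\end{pmatrix},\qquad R=u_t-K_\Omega(u),\tag{1}$$

where $K_\Omega$ is a differential polynomial. The equation is $R=0$. For $\Omega=2z^2$ it reads $iu_t+u_{xx}+2|u|^2u=0$.

Every flow conserves the matrix $\int u^*u\,dx$. Hence, with $u_\perp=(u_2,\dots,u_m)$,

$$\|u(t)\|\le\|u(0)\|+\int_0^t\|R\|,\qquad \|u_\perp(t)\|\le\|u_\perp(0)\|+\int_0^t\|R\| .\tag{2}$$

### 2.2. Positon solutions

Fix $\lambda=a+ib$ with $b>0$. Set $w=z-\lambda$, $\mathbb D=\{|w|<b/2\}$ and $\theta=zx+\Omega(z)t$.

We use matrices $X(z)$ that are analytic in $\mathbb D$ and continuous on its closure, with supremum norm $|X|$. *Invertible* means invertible in this class. The *module* of $X$ is the set of analytic combinations of its rows. We write $X^d$ and $X^o$ for the parts that commute and anticommute with $\sigma$.

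Suppose $\det X\ne0$ on $\partial\mathbb D$. Removing its zeros $\lambda_j\in\mathbb D$ one at a time gives $X=AB$, with $A$ invertible and

$$B=\prod_j\Big(I+\frac{\bar\lambda_j-\lambda_j}{z-\bar\lambda_j}\Pi_j\Big)=I+\frac{B_1}{z}+\cdots .$$

Here the $\Pi_j$ are orthogonal projections of rank one. Since $B(\bar z)^*B(z)=I$, Liouville's theorem shows that the Darboux matrix $B$ is determined by the module. Let $F(X)$ be $2i$ times the upper right block of $B_1$.

**Lemma 1.** *Let $X$ and $X^{-1}$ be bounded by $K$ on $\partial\mathbb D$. Let $\det X$ have $N$ zeros in $\mathbb D$, all in $|w|\le b/4$. Then $B$ and $F$ are smooth on a ball about $X$. Its radius and the bounds on the derivatives depend only on $K,N,m,b$. On this ball,*

$$|F(X+H)-F(X)|\le C\big(|H^o|+|X^o|\,|H^d|\big).\tag{3}$$

Let $P$ be a monic polynomial of degree $N$ with zeros in $|w|\le b/4$, and let $c$ be a polynomial coprime to $P$. Define

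$$q[P,c]=F\begin{pmatrix}P&0\\ce^{2i\theta}&1\end{pmatrix}.\tag{4}$$

The module of this matrix is

$$\{(f_1,f_2):\ f_1\equiv ce^{2i\theta}f_2 \bmod P\}.\tag{5}$$

This is the generalized Darboux transformation of the zero seed. Indeed, the module of $\Psi=Be^{-i\theta\sigma}$ does not depend on $x$ or $t$. So $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ have no poles, and they equal $U$ and $V$ with $\mathcal Q=B\sigma B^{-1}$. Thus $q[P,c]$ is an exact solution. It decays exponentially with all derivatives, by Lemma 1, because (5) has generators that become diagonal exponentially fast as $x\to\pm\infty$.

The *positon of order $N$* is $q=q[w^N,c_0]$, where $c_0(\lambda)\ne0$. For coupled equations we multiply it by a constant unit vector, which we may rotate to $(1,0,\dots,0)$. Put

$$v=-\frac{\operatorname{Im}\Omega(\lambda)}b,\qquad \kappa=2i\big(\Omega'(\lambda)+v\big).$$

**Throughout, we assume $N\ge2$ and $\kappa\neq0$.** When $\deg\Omega\ge2$, this excludes only a proper real algebraic set of eigenvalues.

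### 2.3. The loss and the samples

A *trial function* is any $u\in C^1([0,T];\mathcal S(\mathbb R;\mathbb C^m))$, where $\mathcal S$ is the Schwartz space. A tanh network multiplied by a smooth cutoff in $x$ is an example, and its residual is supported in a bounded box. Define

$$\varepsilon=\|u(0)-q(0)\|+\int_0^T\|R(t)\|\,dt,\qquad \mathrm{Err}=\max_{0\le t\le T}\|u(t)-q(t)\| .$$

The usual squared loss controls $\varepsilon$, since $\varepsilon^2\le2\|u(0)-q(0)\|^2+2T\iint|R|^2$.

The pulses of $q$, numbered from the right, will turn out to be centred at

$$\xi_n(t)=vt+\frac1{2b}\log\Big(|c_0(\lambda)|\,(2b|\kappa|t)^{N-1-2n}\frac{n!}{(N-1-n)!}\Big),\qquad 0\le n<N.\tag{6}$$

A *sample* is one complex number, the average over the right flank of a pulse:

$$S_n(u,\tau)=\int_0^1e^{2iay}\,u_1(\xi_n(\tau)+y,\tau)\,dy .$$

We use averages because point values are not continuous in $L^2$. The mismatch of the first $r$ samples is $\mu_r(\tau)=\max_{n<r}|S_n(u-q,\tau)|$, with $\mu_0=0$.

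## 3. Error bounds for data driven positon solutions of a hierarchy of NLSEs

**Theorem 1.** *There are $C,\delta,T_1>0$, depending only on the equation and on $q$, with the following properties. Let $T\ge T_1$, let $0\le r\le N-1$, and let $u$ be any trial function.*

*(a) If $T^N\varepsilon\le\delta$, then*

$$\mathrm{Err}\le C\big(T^{N-r}\varepsilon+\mu_r(T)\big).$$

*(b) Without any smallness assumption, $\mathrm{Err}\le CT^N\varepsilon$. For $r\ge1$, put $\tau_i=T^{1-(r/N)^i}$ and $J=\lceil\log\log T/\log(N/r)\rceil$. Then, again without any smallness assumption,*

$$\mathrm{Err}\le CT^{N-r}\Big(\varepsilon+\max_{1\le i\le J}\mu_r(\tau_i)\Big).$$

A *measurement* is a continuous linear functional on $C([0,T];H^k)$ for some $k$. This includes values of $u$ or of its $x$-derivatives at any point.

**Theorem 2.** *(a) For each $r\ge0$ there is $C_r$ with the following property for all large $T$. For any measurements $\ell_1,\dots,\ell_r$ there are trial functions $u_\eta\to q$ such that, as $\eta\downarrow0$,*

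$$\mathrm{Err}\ge\eta,\qquad \varepsilon\le C_r\,\eta\,T^{-\max(N-r,1)},\qquad \ell_j(u_\eta-q)=O(\eta^2).$$

*(b) If $v\ne0$ and $T$ is large, there are exact solutions $u_\eta\to q$ with $\mathrm{Err}\ge\eta$ and*

$$\varepsilon+\|(u_\eta-q)(0,\cdot)\|_{L^2\cap L^\infty(0,T)}\le C\eta T^{-N}.$$

Thus Theorem 1(a) cannot be improved by choosing other measurements or by weighting them more heavily. Networks with cutoffs approximate every trial function together with its derivatives [17]. They can therefore make the loss arbitrarily small, and Theorem 2 applies to them too.

In the proofs we first fix a large $T_0$ and then a small $\delta_0$. The sign $\lesssim$ hides constants independent of $u,x,t,T$.

### 3.1. Multi-solitons near the positon

Write $P=w^N+\sum_{k<N}P_kw^k$ and $c\equiv c_0(1+\sum_{k<N}\Gamma_kw^k)\bmod P$. At time $t$ we rescale by

$$s=\max(t,T_0),\quad \zeta=sw,\quad p_k=s^{N-k}P_k,\quad g_k=s^{-k}\Gamma_k,\quad d=\sum_{k<N}\big(|p_k|+|g_k|\big).$$

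Let $p=\zeta^N+\sum p_k\zeta^k$ and $g=\sum g_k\zeta^k$, and assume $d\le\delta_0$. Put

$$\nu=c_0(\lambda)e^{2i\theta(\lambda)},\qquad G(\zeta)=(1+g)\,c_0(z)e^{2i\theta(z)}/\nu .$$

Then $ce^{2i\theta}\equiv\nu G$ modulo $P$. With $y=x-vt$, we have on $|\zeta|\le1$

$$|\nu|=|c_0(\lambda)|e^{-2by},\qquad |G^{\pm1}|\lesssim e^{2|y|/s},\qquad G_x=2i\zeta G/s .\tag{7}$$

If $t\ge T_0$ and $|y|\lesssim\log t$, Taylor's formula gives

$$G=(1+g)e^{\kappa\zeta}\big(1+O(t^{-1}\log t)\big),\tag{8}$$

where the last factor does not depend on $(p,g)$.

Define

$$\langle f\rangle=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{fG}{p}\,d\zeta,\qquad \Delta_n=\det\big(\langle\zeta^{i+j}\rangle\big)_{0\le i,j<n},\qquad h_n=\frac{\Delta_{n+1}}{\Delta_n}.$$

Let $\pi_n=\zeta^n+\alpha_n\zeta^{n-1}+\cdots$ be the monic orthogonal polynomials of the form $\langle f_1f_2\rangle$. Note that $\pi_N=p$ and $\Delta_{N+1}=0$.

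**Lemma 2.** *Let $G=(1+g)e^{\kappa\zeta}$. At $d=0$ we have*

$$h_n=(-1)^n\kappa^{N-1-2n}\frac{n!}{(N-1-n)!},\qquad 0\le n<N,$$

*and the map $(p,g)\mapsto(h_n,\alpha_{n+1})_{n<N}$ has an invertible differential.*

*Proof.* Differentiation in $\kappa$ multiplies $G$ by $\zeta$. Sylvester's identity therefore gives

$$\partial_\kappa^2\log\Delta_n=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2 .\tag{9}$$

At $d=0$, each $\Delta_n$ is a multiple of $\kappa^{n(N-n)}$, and $\Delta_1=\kappa^{N-1}/(N-1)!$. By induction, (9) yields $h_n/h_{n-1}=-n(N-n)/\kappa^2$. This proves the formula.

The recurrence $\pi_{n+1}=(\zeta+\alpha_{n+1}-\alpha_n)\pi_n-(h_n/h_{n-1})\pi_{n-1}$, with $\pi_{-1}=0$ and $\alpha_0=0$, recovers every $\pi_n$, including $p$. The relations $\langle1\rangle=h_0$ and $\langle\pi_n\rangle=0$ for $1\le n<N$ then recover $G\bmod p$, and hence $g$. So the map has a holomorphic left inverse. ∎

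The next lemma is the reason why each sample gains one power of $T$.

**Lemma 3.** *In the setting of Lemma 2, the matrices $(\partial\log h_n/\partial p_k)_{n,k<r}$ and $(\partial\log h_n/\partial g_k)_{n,k<r}$ are invertible for $1\le r\le N$. For every $n$,*

$$\partial\log h_n/\partial p_{N-1}=-\kappa/N,\qquad \partial\log h_n/\partial g_0=1 .$$

*Proof.* Let $\beta_n$ be the derivative of $\log h_n$ in $p_k$ or in $g_k$. By scaling, $\beta_n$ is a multiple of $\kappa^\rho$, where $\rho=N-k$ or $\rho=-k$ respectively. Subtract consecutive equations (9) and linearize:

$$\rho(\rho-1)\beta_n=n(N-n)(\beta_n-\beta_{n-1})-(n+1)(N-n-1)(\beta_{n+1}-\beta_n).$$

Hence $\beta_n=\beta_0L_n(\rho(\rho-1))$ for $n<N$. Here $L_n$ is a polynomial of exact degree $n$, independent of $k$, with $L_n(0)=1$. Computing a residue gives, in the two cases,

$$\beta_0=-\kappa^{N-k}\frac{(N-1)!}{(2N-1-k)!},\qquad \beta_0=\kappa^{-k}\frac{(N-1)!}{(N-1-k)!}.$$

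These are nonzero. In each case the numbers $\rho(\rho-1)$, $0\le k<N$, are distinct. So each matrix is a product of invertible triangular, Vandermonde and diagonal matrices. The last two formulas are the cases $\rho(\rho-1)=0$. ∎

### 3.2. Response of the samples

We now construct generators of (5) that are bounded uniformly in time. By orthogonality, the remainder $\chi_n=G\pi_n\bmod p$ has degree $N-1-n$ and leading coefficient $h_n$. Put

$$M_0=\begin{pmatrix}p&0\\ \chi_0&1\end{pmatrix},\qquad M_n=\begin{pmatrix}\chi_{n-1}/h_{n-1}&\pi_{n-1}/h_{n-1}\\ \chi_n&\pi_n\end{pmatrix},\qquad M_N=\begin{pmatrix}1&G^{-1}\bmod p\\0&p\end{pmatrix},$$

where $0<n<N$. The middle formula also gives $M_N$ wherever it is defined. The diagonal entries of $M_n$ are monic of degrees $N-n$ and $n$, and each has the highest degree in its column. The rows satisfy $f_1\equiv Gf_2\bmod p$, so $\det M_n=p$. Consequently

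$$X_n(z)=\mathrm{diag}(s^{n-N}\nu^{-1},s^{-n})\,M_n(sw)\,\mathrm{diag}(\nu,1)$$

has determinant $P$ and generates (5). In particular $q[P,c]=F(X_n)$.

We use $X_n$ for $\xi_n\le x\le\xi_{n-1}$, where $\xi_{-1}=+\infty$ and $\xi_N=-\infty$. For $t\ge T_0$ these matrices exist, by (8) and Lemma 2. For $t<T_0$ we replace (6) by $\xi_n=vt$ and use only $X_0$ and $X_N$. Set $\omega=\sum_{n<N}e^{-b|x-\xi_n|}$.

A prime will denote the derivative in a direction $(p',g')$ of size $d'=\sum(|p_k'|+|g_k'|)$. We write $h_n(x)$ for $h_n$ computed with the actual $G$ at the point $x$.

**Lemma 4.** *(i) On its interval, $|X_n|\lesssim1$ and $|X_n^o|\lesssim\omega$. Moreover $|q[P,c]'|\lesssim\omega d'$, and so $\|q[P,c]-q\|\lesssim d$.*

*(ii) For $t\ge T_0$ and $d=0$, we have $\|q[P,c]'\|\lesssim\sum_n|h_n(\xi_n)'|+d'/t$.*

*(iii) Let $\lambda_n^{\rm lin}(p,g)$ be the linear part of $\log h_n$ in Lemma 3. For $t\ge T_0$,*

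$$S_n(q[P,c]-q,t)=\Lambda_n(\lambda_n^{\rm lin})+O\big(d^2+d\,t^{-1}\log t\big),$$

*where $\Lambda_n$ is real-linear and $|\Lambda_n(\gamma)|\asymp|\gamma|$ uniformly in $t$.*

*Proof.* (i) The coefficients of $M_n$ and their $(p,g)$-derivatives are $O(e^{2|y|/s})$. The same holds without the exponential on the diagonal. The leading coefficients of the lower left and upper right entries of $X_n$ carry the factors

$$|\nu|s^{N-1-2n}\asymp e^{-2b(x-\xi_n)},\qquad |\nu|^{-1}s^{2n-1-N}\asymp e^{-2b(\xi_{n-1}-x)} .\tag{10}$$

In every entry, the lower coefficients carry an additional factor of at most $1/s$. Take $T_0\ge4/b$, so that (10) absorbs the exponential. Then $|X_n^o|\lesssim\omega$, $|(X_n^o)'|\lesssim\omega d'$ and $|(X_n^d)'|\lesssim d'/s$. Now apply (3).

(ii) By the preceding bounds, only the two leading off-diagonal coefficients can contribute more than $\omega d'/t$. In $M_n$ these equal $h_n$ at $x=\xi_n$ and $1/h_{n-1}$ at $x=\xi_{n-1}$. By (7), the $x$-derivatives of their variations are $O(e^{2|y|/t}d'/t)$. Integrate from the respective pulse and use (10) and (3).

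(iii) Let $x=\xi_n+\tilde y$ with $0\le\tilde y\le1$. Up to an error $O(t^{-1}\log t)$ in $C^1$ with respect to $(p,g)$,

$$X_n=\begin{pmatrix}w&0\\ \nu t^{N-1-2n}h_n&1\end{pmatrix}\mathrm{diag}(w^{N-1-n},w^n),$$

where $h_n$ is computed with $G=(1+g)e^{\kappa\zeta}$. Write $w=(z-\bar\lambda)\cdot w/(z-\bar\lambda)$ in the last matrix. The resulting diagonal Darboux matrix does not affect $F$. The remaining factor has a single zero, at $\lambda$, with kernel $(1,-\tilde\nu)^{\mathsf T}$, where $\tilde\nu=\nu(2ibt)^{N-1-2n}h_n$. Hence $F=-4b\,\bar{\tilde\nu}/(1+|\tilde\nu|^2)$.

By (6) and Lemma 2, $\tilde\nu=e^{2i\lambda\tilde y+i\phi+\gamma}$. Here $\phi$ is real and independent of $(p,g,\tilde y)$, and $\gamma=\log(h_n/h_n|_{d=0})$. Up to the same error, therefore,

$$S_n(q[P,c],t)=-e^{-i\phi-i\operatorname{Im}\gamma}\int_0^12b\operatorname{sech}(2b\tilde y-\operatorname{Re}\gamma)\,d\tilde y .$$

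The integral is positive. Its derivative in $\operatorname{Re}\gamma$ at zero is $1-\operatorname{sech}2b>0$. So the differential in $\gamma$ is invertible. ∎

Combine Lemmas 3 and 4(iii), and absorb the error term by the choice of $T_0$ and $\delta_0$. For $t\ge T_0$ and $1\le r\le N$ this gives

$$d\lesssim\max_{n<r}|S_n(q[P,c]-q,t)|+\sum_{k\ge r}|p_k|+\sum_k|g_k| .\tag{11}$$

### 3.3. Spectral data of a network

The Jost matrix of $u$ solves $\Phi_x=U\Phi+iz\Phi\sigma$. Its first column tends to that of $I$ as $x\to-\infty$, and its other columns tend to those of $I$ as $x\to+\infty$. Its determinant does not depend on $x$. The Darboux matrix of (4) is the Jost matrix of $q[P,c]$.

**Lemma 5.** *(i) The map $u\mapsto\Phi$ is smooth from $L^2$ to $L^\infty_x$, and $u\mapsto\Phi^o$ is smooth from $L^2$ to $L^2_x$. These norms are taken of the supremum over $\mathbb D$. All derivatives are bounded on bounded sets.*

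*(ii) For a trial function, $\Psi=\Phi e^{-i\theta\sigma}$ satisfies $\Psi_t=V\Psi+D\Phi[R]\,e^{-i\theta\sigma}$, where $D\Phi$ is the derivative in $u$.*

*(iii) Let $u\in\mathcal S$. Suppose $\det\Phi$ has exactly $N$ zeros $\lambda_j$ in $\overline{\mathbb D}$, all in $|w|\le b/4$. Then there is $u^0\in\mathcal S$, with Jost matrix $\Phi^0$ invertible on $\mathbb D$, such that*

$$u=u^0+F\big(\Phi(\Phi^0)^{-1}\big),\qquad \|u^0\|^2=\mathcal E(u):=\|u\|^2-4\sum_j\operatorname{Im}\lambda_j .$$

Suppose $\|u-q(t)\|\le2\delta_0$. For $q$ we have $\det\Phi=w^N/(z-\bar\lambda)^N$. By (i) and Rouché's theorem, $\det\Phi$ for $u$ has $N$ zeros close to $\lambda$ and is bounded below on $\partial\mathbb D$. Let $P$ be the monic polynomial with these zeros.

Separate the first two rows and columns of $\Phi$ from the rest:

$$\Phi=\begin{pmatrix}\Phi_a&\Phi_b\\ \Phi_c&\Phi_\perp\end{pmatrix},\qquad Y=\Phi_\perp^{-1}\Phi_c,\qquad \tilde\Phi=\Phi_a-\Phi_bY .$$

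For $m=1$, simply take $\tilde\Phi=\Phi$. When $u_\perp=0$, we have $\Phi_c=0$ and $\Phi_\perp=I$. So by (i), $\Phi_\perp$ is invertible and $|Y|\lesssim\|u_\perp\|$. The first column $Y_1$ also has $L^2_x$ norm $O(\|u_\perp\|)$.

The matrices $\Phi$ and $\begin{pmatrix}\tilde\Phi&0\\Y&I\end{pmatrix}$ have the same module. Thus the module of $\tilde\Phi$ consists of the pairs $(f_1,f_2)$ for which $(f_1,f_2,0,\dots,0)$ lies in the module of $\Phi$.

For large $x$, the entry $\tilde\Phi_{22}$ is close to $1$. The module of $\tilde\Phi$ is then (5), with

$$c\equiv e^{-2i\theta}\tilde\Phi_{21}/\tilde\Phi_{22}\bmod P .$$

Changing $x$ multiplies $\Psi$ on the left by an invertible matrix, so the module is (5) for every $x$. This defines the data $(P,\Gamma)$ of $u(t)$, and with them $d(t)$.

The data are differentiable functions of $\Psi$ and are unchanged by invertible left factors. The term $V\Psi$ in (ii) therefore does not move them. Hence $(\dot P,\dot\Gamma)$ is their derivative in the direction $R$ with $t$ frozen. This is why no derivative of the network enters the estimates.

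**Lemma 6.** *Let $\varepsilon$ be sufficiently small, and suppose that*

$$\|u(t)-q(t)\|\le\delta_0,\qquad d(t)\le\delta_0\qquad(0\le t\le t_*).\tag{12}$$

*Then $|P_k(0)|+|\Gamma_k(0)|\lesssim\varepsilon$, and on $[0,t_*]$*

$$\|u-q[P,c]\|\lesssim\varepsilon,\tag{13}$$

$$|\dot P_k|\lesssim s^{k+1-N}\|R\|,\qquad |\dot\Gamma_k|\lesssim s^{k+1}\|R\| .\tag{14}$$

*Proof.* The initial bound follows from the smoothness of the data near $q(0)$.

*Proof of (13).* We have $\sum\lambda_j=\frac1{2\pi i}\oint z\,d\log\det\Phi$, where the contour is $|w|=b/3$. So $\mathcal E$ has uniformly bounded first and second derivatives on the ball of radius $2\delta_0$ about $q(t)$. It is nonnegative there, by Lemma 5(iii).

For $u$ in the ball of radius $\delta_0$, a unit vector $f\in\mathcal S$ and real $|\tau|\le\delta_0$, it follows that

$$0\le\mathcal E(u)+\tau D\mathcal E[f]+C\tau^2 .$$

With $C$ large, we may minimize in $\tau$ and obtain Glaeser's inequality $|D\mathcal E[f]|\lesssim\sqrt{\mathcal E}$. Since $\mathcal E(q)=0$, we also get $\mathcal E(u(0))\lesssim\varepsilon^2$. Finally $\dot{\mathcal E}=D\mathcal E[R]$, because the flow conserves the mass and $P$. Thus $\|u^0\|=\sqrt{\mathcal E}\lesssim\varepsilon$. By (2), $\|u_\perp\|\lesssim\varepsilon$ as well.

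At each $x$, use the corresponding $X_n$ and write

$$\begin{pmatrix}X_n&0\\Y&I\end{pmatrix}(\Phi^0)^{-1}=\mathrm{diag}(X_n,I)+H .$$

By Lemma 5(iii), $F$ of the left side is $u-u^0$. Lemmas 4(i) and 5(i) give $|H|\lesssim\varepsilon$ and $|H^o|\lesssim|Y_1|+|(\Phi^0)^o|+\varepsilon\omega$. So (3) yields

$$|u-u^0-q[P,c]|\lesssim|Y_1|+|(\Phi^0)^o|+\varepsilon\omega .$$

The right side has $L^2$ norm $O(\varepsilon)$, which proves (13).

*Proof of (14).* Let a prime denote the derivative in the direction $R$, with $t$ frozen. We have $\tilde\Phi=AX_n$ with $A$ invertible, so

$$X_n'X_n^{-1}=A^{-1}\tilde\Phi'X_n^{-1}-A^{-1}A' .$$

The left side is rational, has poles only at the zeros of $P$, and vanishes at infinity because of the column degrees. It is therefore the principal part of $A^{-1}\tilde\Phi'X_n^{-1}$.

On $\partial\mathbb D$, the matrices $A^{-1}=X_n\tilde\Phi^{-1}$ and $X_n^{-1}$ are bounded, and $|\tilde\Phi'|\lesssim\|R\|$. Cauchy's formula, evaluated on $|w|=b$, shows that all coefficients of $X_n'$ are $O(\|R\|)$.

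For $t<T_0$, apply this to $X_0$ at $x=vt$. Its entries are $P$ and $ce^{2i\theta}\bmod P$, and (14) follows.

For $t\ge T_0$, apply it to both $X_n$ and $X_{n+1}$ at $x=\xi_n$. By (10), the leading lower left coefficient of $X_n$ gives $|h_n'|\lesssim\|R\|$. The second coefficient of the lower right entry of $X_{n+1}$ is $\alpha_{n+1}/t$, so $|\alpha_{n+1}'|\lesssim t\|R\|$. By (8), the differential of these $2N$ quantities in $(p,g)$ is a small perturbation of the invertible one in Lemma 2. Hence $d'\lesssim t\|R\|$, which is (14). ∎

### 3.4. Proof of Theorem 1

Take $T_1\ge T_0^N$, and suppose that (12) holds on $[0,t_*]$. Lemmas 4(i) and 6 give

$$\|u(t)-q(t)\|\lesssim d(t)+\varepsilon,\qquad |p_k(t)|\lesssim s^{N-k}\varepsilon,\qquad |g_k(t)|\lesssim s\varepsilon,\tag{15}$$

$$|P_k(t)-P_k(\tau)|\lesssim\min\big(s(t),s(\tau)\big)^{k+1-N}\varepsilon .\tag{16}$$

Let $\tau\in[T_0,t_*]$ and $r\le N-1$. From (11), (13) and (15) we obtain $d(\tau)\lesssim\mu_r(\tau)+\tau^{N-r}\varepsilon$. We propagate this in both time directions with (16), and bound $g$ by (15). The result is

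$$d(t)\lesssim\max\big(1,(t/\tau)^N\big)\big(\mu_r(\tau)+\tau^{N-r}\varepsilon\big),\qquad 0\le t\le t_* .\tag{17}$$

(a) If $T^N\varepsilon\le\delta$ with $\delta$ small, then (15) improves both bounds in (12) to $\delta_0/2$. By continuity, (12) holds on $[0,T]$. Now use (17) with $\tau=T$, together with (15).

(b) Let $L=\varepsilon+\max_i\mu_r(\tau_i)$, with $L=\varepsilon$ when $r=0$. If $T^{N-r}L>\delta$, then (2) gives $\mathrm{Err}\le2\|q\|+\varepsilon\lesssim T^{N-r}L$.

Suppose instead that $T^{N-r}L\le\delta$. The case $r=0$ is covered by (a). For $r\ge1$ we estimate $d$ on three kinds of interval, as long as (12) holds.

- On $[0,\tau_1]$, (15) gives $d\lesssim\tau_1^N\varepsilon=T^{N-r}\varepsilon$.
- On $[\tau_i,\tau_{i+1}]$, (17) gives $d\lesssim\tau_{i+1}^N\tau_i^{-r}L=T^{N-r}L$.
- On $[\tau_J,T]$, (17) gives the same bound, because $T/\tau_J\le e$.

Each use of (17) starts from a fresh sample, so the constants do not accumulate. These bounds improve (12), and continuity and (15) finish the proof. ∎

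### 3.5. Proof of Theorem 2

Note that $\mathrm{Err}\ge|S_n(u-q,t)|$ for all $n$ and all $T_0\le t\le T$. In each construction we let $\eta\downarrow0$ with $T$ fixed, and rescale $\eta$ at the end.

*Part (a) for $r\le N-1$.* Consider the exact solutions with $P=w^N+\eta\sum_{k\le r}A_kw^k$ and $c=c_0$. Their derivative in $\eta$ at zero is real-linear in $A\in\mathbb C^{r+1}$. The measurements impose $2r$ real conditions on it. So for some unit vector $A$, all mismatches are $O(\eta^2)$.

Lemma 4(i) at $t=0$ gives $\varepsilon\lesssim\eta$. Inequality (11) at $t=T$, with $r+1$ samples, gives $\mathrm{Err}\gtrsim d(T)\gtrsim T^{N-r}\eta$.

*Part (a) for $r\ge N$.* Fix a complex subspace of $C_c^\infty(1/2,1)$ of dimension $r+1$. For $\varphi$ in it, let $A(t)=T^{-1}\dot\varphi(t/T)$, where $\dot\varphi$ is the derivative of $\varphi$. We take $u_\eta=q[P,c]$ with the time-dependent data

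$$P=w^N+\eta A(t)w^{N-1},\qquad \Gamma_k(t)=\eta\int_0^t\tau^kg_k'(\tau)\,d\tau .$$

Here $g'(t)$ is chosen so that the direction $(p',g')$, whose only nonzero $p$-component is $p_{N-1}'=t\dot A$, satisfies $h_n(\xi_n)'=0$ for all $n$ at $d=0$. By Lemma 3 and (8), this linear system has a unique solution, and

$$g'=\frac\kappa N\,t\dot A\,(1,0,\dots,0)+O\big(|\dot A|\log t\big).$$

The derivative of $u_\eta$ in $\eta$ is real-linear in $\varphi$. So we can choose $\varphi$ with $\max|\varphi|=1$ for which all mismatches are $O(\eta^2)$.

Frozen data give an exact solution. The residual is therefore $\eta\,q[P,c]'+O(\eta^2)$. By Lemma 4(ii), $\varepsilon\lesssim\eta\int|\dot A|\,dt\lesssim\eta/T$.

On the other hand, integration by parts gives

$$p_{N-1}=\eta tA,\qquad g=\eta\frac\kappa N\big(tA-\varphi(t/T)\big)+O(\eta T^{-1}\log T).$$

By Lemma 3, $\lambda_0^{\rm lin}=-\eta\frac\kappa N\varphi(t/T)+O(\eta T^{-1}\log T)$. At a maximum of $|\varphi|$, Lemma 4(iii) gives $\mathrm{Err}\gtrsim\eta$ for large $T$.

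*Part (b).* Take $P=w^N+\eta$ and $c=c_0$. As above, $\varepsilon\lesssim\eta$ and $\mathrm{Err}\gtrsim T^N\eta$. By Lemma 4(i), the trace mismatch is $O(\eta s^N\omega(0,t))$. Since $v\ne0$, formula (6) shows that $s^N\omega(0,t)$ decays exponentially in $t$. ∎

### 3.6. Second-order positons of the NLSE family

The equations of [1], in their integrable form and with the coefficient names used there, correspond to the following choices.

| Equation | $m$ | $\Omega(z)$ |
|---|---|---|
| NLSE, coupled NLSE | 1, 2 | $2z^2$ |
| Hirota equation | 1 | $2z^2-4\alpha z^3$ |
| Fourth-order NLSE | 1 | $2z^2-8\gamma z^4$ |
| Extended NLSE | 1 | $2z^2-4\alpha z^3-8\gamma z^4$ |
| Fifth-order NLSE | 1 | $2z^2+16\delta z^5$ |
| Sixth-order NLSE | 1 | $2z^2+32\xi z^6$ |
| Coupled Hirota equation | 2 | $2z^2+4\mu z^3$ |

For the parameters used in [1], the coupled generalized NLSE reduces to the coupled NLSE by a constant linear change of the unknown.

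If $\Omega=2z^2+kz^3$ with $k$ real, then $\kappa=-4b(2+3ka+ikb)$, which never vanishes. The remaining examples of [1] have $\operatorname{Im}\Omega'(\lambda)>0$, and so $\kappa\ne0$.

In all these cases $N=2$. A single sample at time $T$ lowers the amplification of small errors from $T^2$ to the optimal order $T$. For the NLSE with $|c_0(\lambda)|=1$, its window starts at

$$x=-4aT+\frac{1}{2b}\log(16b^2T).$$

Sampling instead at the $\lceil\log_2\log T\rceil$ times $T^{1/2},T^{3/4},T^{7/8},\dots$ removes the smallness assumption.

## 4. Conclusion

We have proved that the PINN loss controls the error for positons of every order throughout the scalar and coupled hierarchy, and we have identified optimal interior data. The results are collected below.

| Interior data | Amplification of the loss | Validity |
|---|---|---|
| None | $T^N$, sharp | Every network |
| Whole line $x=0$, with $v\neq0$ | $T^N$, sharp | Every network |
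| Best $r$ measurements | $T^{\max(N-r,1)}$, sharp | $T^N\varepsilon\le\delta$ |
| $O(\log\log T)$ samples | At most of order $T$ | Every network |

The bounds concern the integrated loss, so quadrature error and convergence of the optimizer are separate questions. The constants are not explicit, and the case $\kappa=0$ is not covered. The lower bounds describe the worst case for large $T$, so they do not conflict with the gains reported in [1] for $|t|\le15$. We do not know whether the factor $\log\log T$ is necessary.

## Appendix

**Proof of Lemma 1.** Let $X^\sharp(z)=X(\bar z)^*$, and let $\mathbb D^*$ be the mirror image of $\mathbb D$. Put $W=BX^{-1}$ in $\mathbb D$, $W=BX^\sharp$ in $\mathbb D^*$, and $W=B$ elsewhere. Then $W$ solves a normalized Riemann–Hilbert problem with jumps $X$ and $(X^\sharp)^{-1}$ on the two circles. The product formula for $B$ bounds $W^{\pm1}$ on the circles in terms of $K,N,m,b$.

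If $W_H$ belongs to $X+H$, then $W_HW^{-1}$ has jumps $I+O(|H|)$. For $|H|\le1/C$, the Neumann series gives the unique solution of this problem. It is bounded and analytic in $H$ and $H^\sharp$, viewed as independent variables. Cauchy's estimates give the derivative bounds.

For (3), first remove $H^o$ at a cost $O(|H^o|)$. If $|X^o|$ is bounded below, the Lipschitz bound handles $H^d$. Otherwise, consider $f(\alpha,\beta)=F(X^d+\alpha X^o+\beta H^d)$ on the unit square. Block diagonal matrices have $F=0$, so $f(0,\beta)=0$. Hence

$$f(1,1)-f(1,0)=\iint f_{\alpha\beta}=O(|X^o||H^d|).\qquad ∎$$

**Proof of Lemma 5.** (i) The first column $(f,\tilde f)^{\mathsf T}$ of $\Phi$ satisfies

$$f(x)=1+\int_{-\infty}^xu\tilde f,\qquad \tilde f(x)=-\int_{-\infty}^xe^{2iz(x-y)}u^*(y)f(y)\,dy .$$

On $\mathbb D$, the exponential has modulus at most $e^{-b(x-y)}$. By Young's inequality, the $k$-th Volterra iterate for $f$ is bounded by $(\|u\|^2/b)^k/k!$, and $\tilde f\in L^2\cap L^\infty$. The same bounds hold with $u^*$ replaced by an independent function. So the column is entire in $(u,u^*)$ and bounded on bounded sets, and Cauchy's estimates apply. The other columns are treated from $+\infty$.

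(ii) Put $Z=(\Psi_t-V\Psi)e^{i\theta\sigma}$. By (1),

$$Z_x=UZ+izZ\sigma+\begin{pmatrix}0&R\\-R^*&0\end{pmatrix}\Phi .$$

Since $V\to-i\Omega\sigma$ as $|x|\to\infty$, the first column of $Z$ vanishes at $-\infty$ and the others vanish at $+\infty$. This is the problem that defines $D\Phi[R]$.

(iii) Factoring the transpose gives $\Phi=B\Phi^0$, with $B$ a Darboux matrix and $\Phi^0$ invertible. Define

$$U^0=B^{-1}UB-B^{-1}B_x=(\Phi^0_x-iz\Phi^0\sigma)(\Phi^0)^{-1}.$$

The second expression has no poles in $\mathbb D$. The first satisfies $(U^0)^\sharp=-U^0$, so there are none in $\mathbb D^*$. Hence $U^0=-iz\sigma+Q^0$ with $Q-Q^0=i[\sigma,B_1]$. This defines $u^0=u-F(B)$.

The matrix $\Phi$ tends rapidly to $\mathrm{diag}(\det\Phi,I_m)$ at $+\infty$. At $-\infty$ it tends rapidly to a block diagonal matrix with first entry $1$. By Lemma 1, $u^0\in\mathcal S$, and $B$ has block diagonal limits of the same two forms. So $\Phi^0$ has the normalization of the Jost matrix of $u^0$.

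The coefficient of $1/z$ in $B_x=UB-BU^0$ gives

$$2i\,\partial_x(B_1)_{11}=|u|^2-|u^0|^2 .$$

The entry $(B_1)_{11}$ runs from $0$ at $-\infty$ to $\sum(\bar\lambda_j-\lambda_j)$ at $+\infty$. Integration gives the mass identity. ∎
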